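\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Herm}{\mathcal{H}_n}
\newcommand{\DC}{D^2_{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Liouville theorems without convexity]{Liouville theorems for degenerate complex Hessian and Levi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35B53, 35J70, 32W50; Secondary: 35D40, 35J60, 32U05.}
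\keywords{Fully nonlinear equation, degenerate elliptic equation, complex Hessian equation, Levi curvature, Liouville theorems, three spheres inequality.}

\begin{abstract}
We prove Liouville theorems for viscosity solutions of degenerate elliptic equations $F(\DC u)=0$ in $\C^n$, where $F$ need not be concave or unitarily invariant. The main assumption is that the zero set of $F$ contains no rank-one segment along which the inertia changes. Under this assumption the maximal increment of a uniformly continuous solution is a plurisubharmonic function of the displacement. A quantitative form of the assumption gives a three spheres inequality. It holds for many Isaacs operators and for all the convex cones of the theorem of Dinew--Ko\l odziej and Sz\'ekelyhidi. In that theorem we can therefore replace either the bound on the gradient by polynomial growth, or the bound on the solution by the optimal growth $o(\log|z|)$. We also show that bounded, uniformly continuous entire graphs with a vanishing Levi curvature are unions of parallel complex hyperplanes. The assumptions are tested on explicit counterexamples.
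\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We consider continuous viscosity solutions of
\begin{equation}\label{eq}
F(\DC u)=0\quad\text{ in }\C^n ,
\end{equation}
where $\DC u$ is the complex Hessian and $F$ is a real function on the space $\Herm$ of Hermitian matrices. Throughout the paper
\begin{equation}\label{norm}
F(X)\le F(Y)\ \text{ if } X\le Y,\qquad F(sX+tI)=sF(X)+t\quad\text{ for } s\ge0,\ t\in\R .
\end{equation}
In particular $F$ is Lipschitz continuous. Every closed cone $\Gamma\ne\Herm$ that is stable under the addition of nonnegative matrices equals $\{F\ge0\}$ for exactly one such function, namely $F(X)=\sup\{t: X-tI\in\Gamma\}$. Thus \eqref{eq} is the general homogeneous degenerate elliptic equation $\DC u\in\partial\Gamma$ in the sense of \cite{HL}. Our main assumption is the following.
\begin{itemize}
\item[(C)] There are no $W\in\Herm$ and $b\in\C^n\setminus\ran W$ such that $F(W-bb^*)=F(W+bb^*)=0$.
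\end{itemize}
If $b\notin\ran W$, the matrix $W+tbb^*$ trades a negative eigenvalue for a positive one as $t$ crosses $0$. So (C) allows $\partial\Gamma$ to have flat pieces in positive directions, provided they contain no rank-one segment with such a change of inertia.

\smallskip
We first recall what is known. For uniformly elliptic equations, bounded entire solutions are constant by the Krylov--Safonov Harnack inequality, whether or not the operator is concave \cite{CC}. For the cone of nonnegative matrices the solutions are plurisubharmonic, and the Liouville property is classical. The G\aa rding cones $\Gamma_k=\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$ with $1<k<n$ fit neither case. They admit bounded nonconstant subsolutions, and the solutions $\max\{\eps\log|z_1|,-1\}$ show that there is no interior estimate of the modulus of continuity.

Dinew and Ko\l odziej \cite{DK} proved that for $\Gamma_k$ every bounded solution with bounded gradient is constant, and deduced the gradient estimate for the complex Hessian equation on compact K\"ahler manifolds. Tosatti and Weinkove \cite{TW} treated $(n-1)$-plurisubharmonic functions, and Sz\'ekelyhidi \cite{Sz} extended the theorem to all convex unitarily invariant cones. Recently Fang, Ma and Wu \cite{FMW} studied the Liouville property for real and complex Hessian equations defined by a class of admissible sets, each lying in a half-space $\{\Tr_gX\ge0\}$.

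The proofs in \cite{DK,TW,Sz} combine an induction on the dimension with averages of the solution. They need convexity, so that solutions are subharmonic and their averages are subsolutions, and they need global bounds on both $u$ and $Du$. This leaves open whether there is a Liouville theorem for degenerate \emph{nonconvex} cones, and how far the two bounds can be relaxed. Convexity cannot simply be dropped. In $\C^4$ there is a unitarily invariant cone between $\Gamma_4$ and $\Gamma_1$ with a bounded, smooth, Lipschitz, nonconstant solution (Counterexample \ref{cex1}).

\smallskip
We show that (C) is a substitute for both convexity and symmetry. If it holds and $u$ is a uniformly continuous solution of \eqref{eq}, then
\begin{equation}\label{omega}
\omega(d):=\sup_{y\in\C^n}\,\{u(y+d)-u(y)\}
\end{equation}
is plurisubharmonic in $\C^n$. Hence $u$ is constant if it is bounded (Theorem \ref{main1}). For operators that are strictly elliptic at their indefinite zeros this gives a necessary and sufficient condition for the Liouville property (Corollary \ref{iff}).

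Under a quantitative form (C$_q$) of the assumption we prove a local three spheres inequality (Theorem \ref{three}). It implies that a solution is constant in each of the two cases
\begin{equation}\label{cases}
|u|\le C,\quad |Du|\le C(1+|z|)^N;\qquad\qquad u=o(\log|z|),\quad |Du|\le C ,
\end{equation}
where $N$ is arbitrary. In fact the gradient bounds can be replaced by much weaker conditions on the modulus of continuity (Theorem \ref{main2}). The growth $o(\log|z|)$ is optimal. Condition (C$_q$) holds for all the cones of \cite{Sz}, for all semialgebraic cones satisfying (C), and for many Isaacs operators. An example is
\[
a_1\lambda_1(\DC u)+\dots+a_k\lambda_k(\DC u)=0 ,
\]
where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues and the weights $a_j>0$ are arbitrary. Its solutions need be neither subharmonic nor superharmonic. Finally we prove that bounded, uniformly continuous entire graphs in $\C^{n+1}$ with a vanishing Levi curvature, for instance the mean one, are unions of parallel complex hyperplanes (Theorem \ref{levi}).

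The proofs use the maximum principle only. The doubling of variables with a concave test function goes back to Ishii and Lions \cite{IL}, and the idea that a modulus of continuity is itself a subsolution is found in \cite{AC,Li}. The penalization by a small multiple of a logarithmic Lyapunov function is the technique applied to viscosity subsolutions in \cite{BC,BG}. The new ingredient is Lemma \ref{alg}: the two complex Hessians produced by the doubling are always separated by a segment of the kind excluded by (C).

We point out two limits of these results. We do not prove that, for a general $F$ satisfying (C$_q$), boundedness suffices with no condition at all on the modulus of continuity. Moreover (C) is not necessary for every $F$, see Remark \ref{notnec}, and we do not claim that our theorems contain those of \cite{FMW}.

\smallskip
Section \ref{smooth} contains the algebraic lemma and the proof for smooth solutions. Section \ref{general} gives the general theorems. In Section \ref{appl} we check the assumptions on convex and nonconvex examples, discuss their optimality, and treat the Levi equations.

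\section{The method of proof for smooth solutions}\label{smooth}

We write $X[\xi]$ for the value of a real or Hermitian quadratic form $X$ at the vector $\xi$, and $\|X\|$ for its operator norm. The Hermitian part of a real quadratic form $S$ on $\C^n$ is
\[
S^h[\xi]:=\tfrac14\big(S[\xi]+S[i\xi]\big).
\]
Then $\|S^h\|\le\frac12\|S\|$, and $\DC u:=(D^2u)^h$ is the form $\sum u_{j\bar k}\xi_j\bar\xi_k$. If $\phi(d)=g(\log|d|)$, the eigenvalues of the real Hessian $D^2\phi(d)$ are $(g''-g')/|d|^2$ in the direction $e=d/|d|$ and $g'/|d|^2$ in the orthogonal directions. Therefore
\begin{equation}\label{radial}
\DC\phi(d)[e]=\frac{g''}{4|d|^2},\qquad \|D^2\phi(d)\|\le\frac{|g'|+|g''|}{|d|^2}.
\end{equation}
In particular, for $\rho>0$ the Lyapunov function
\begin{equation}\label{chi}
\chi(d):=\log\big(1+\log(|d|/\rho)\big),\qquad |d|\ge\rho,
\end{equation}
is nonnegative, tends to $+\infty$ at infinity, and satisfies $\DC\chi(d)[d]<0$.

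\begin{lemma}\label{alg}
Let $X,Y\in\Herm$, $|e|=1$ and $\kappa>0$ be such that
\begin{equation}\label{XY}
X[\zeta+te]\le Y[\zeta]-\kappa|t|^2\quad\text{ for all }\zeta\in\C^n,\ t\in\C .
\end{equation}
Then there are $W\in\Herm$ and $b\in\C^n$ such that
\[
We=0,\qquad |b^*e|^2=\kappa,\qquad X\le W-bb^*,\qquad W+bb^*\le Y ,
\]
and $\|W\|,|b|^2\le\max\{\|X\|,\|Y\|\}$. In particular, {\upshape(C)} excludes that $F(X)\ge0\ge F(Y)$.
\end{lemma}

\begin{proof}
The choice $\zeta=e$, $t=-1$ gives $Y[e]\ge\kappa$. Define
\[
\ell(\xi):=\frac{e^*Y\xi}{Y[e]},\qquad W[\xi]:=Y[\xi-\ell(\xi)e]=Y[\xi]-Y[e]\,|\ell(\xi)|^2,\qquad b^*\xi:=\sqrt\kappa\,\ell(\xi).
\]
Since $\ell(e)=1$, we have $We=0$ and $|b^*e|^2=\kappa$. The inequality $W+bb^*\le Y$ follows from $Y[e]\ge\kappa$. The inequality $X\le W-bb^*$ is \eqref{XY} with $t=\ell(\xi)$ and $\zeta=\xi-te$. The bounds on the norms follow from $X\le W\le Y$ and $2bb^*\le Y-X$.

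Finally $b\notin\ran W$, because $\ran W$ is orthogonal to $e$. If $F(X)\ge0\ge F(Y)$, monotonicity gives $F(W\pm bb^*)=0$, against (C).
\end{proof}

The following special case of Theorem \ref{main1} shows how the lemma is used.

\begin{thm}\label{model}
Assume {\upshape(C)}. Let $u\in C^3(\C^n)$ solve \eqref{eq} and be bounded together with its derivatives up to order three. Then $u$ is constant.
\end{thm}

\begin{proof}
Suppose that $u(x_0)-u(y_0)>\eta>0$. Choose $\rho$ such that $|u(x)-u(y)|\le\eta$ for $|x-y|\le\rho$. For small $\eps>0$,
\[
\sup_{|x-y|\ge\rho}\{u(x)-u(y)-\eps\chi(x-y)\}>\eta .
\]
Along a maximizing sequence $x_j-y_j$ is bounded. After replacing $u$ by a $C^2_{\rm loc}$ limit of the translates $u(y_j+\cdot)$, we may assume that the supremum is attained at a point $(\bar x,0)$. Necessarily $|\bar x|>\rho$. The complex Hessian in $(x,y)$ is nonpositive there, that is,
\[
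\DC u(\bar x)[\xi]-\DC u(0)[\zeta]\le\eps\,\DC\chi(\bar x)[\xi-\zeta]\quad\text{ for all }\xi,\zeta\in\C^n .
\]
Hence $X=\DC u(\bar x)$ and $Y=\DC u(0)$ satisfy \eqref{XY} with $e=\bar x/|\bar x|$ and some $\kappa>0$. As $F(X)=F(Y)=0$, this contradicts Lemma \ref{alg}.
\end{proof}

\section{General results for viscosity solutions}\label{general}

A subsolution of \eqref{eq} is a function $u$ such that $F(\DC\varphi)\ge0$ wherever a $C^2$ function $\varphi$ touches $u$ from above. Supersolutions satisfy the opposite inequality for test functions touching from below, and solutions are both. We recall that locally uniform limits of solutions are solutions \cite[Section 6]{CIL}.

\subsection{A two-point maximum principle}

The quantitative form of (C) is the following.
\begin{itemize}
\item[(C$_q$)] There are $c_0\in(0,1]$ and $q\ge2$ such that
\[
\max\{-F(W-bb^*),\,F(W+bb^*)\}\ge c_0|b^*e|^q
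\]
whenever $\|W\|\le1$, $|b|\le1$, $|e|=1$ and $We=0$.
\end{itemize}
By homogeneity, (C$_q$) implies (C).

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $u,v$ be continuous functions on open subsets of a Euclidean space, and let $u(x)-v(y)-\phi(x-y)$ have a local maximum at $(\bar x,\bar y)$, with $\phi$ of class $C^2$ near $\bar d=\bar x-\bar y$. Set $p=D\phi(\bar d)$ and $A=D^2\phi(\bar d)$. Then for each $\nu>0$ there are real quadratic forms $S,T$ with $(p,S)\in\overline J^{2,+}u(\bar x)$, $(p,T)\in\overline J^{2,-}v(\bar y)$, and
\begin{equation}\label{sums}
-\big(\nu^{-1}+2\|A\|\big)\big(|\xi|^2+|\zeta|^2\big)\le S[\xi]-T[\zeta]\le(A+2\nu A^2)[\xi-\zeta]\quad\text{ for all }\xi,\zeta .
\end{equation}

\begin{prop}\label{twopoint}
Let $\delta\ge0$ and let $u,v$ be continuous, with $F(\DC u)\ge0$ near $\bar x$ and $F(\DC v)\le\delta$ near $\bar y$ in the viscosity sense. Suppose that $u(x)-v(y)-\phi(x-y)$ has a local maximum at $(\bar x,\bar y)$, where $\phi$ is $C^2$ near $\bar d=\bar x-\bar y$ and
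\[
\DC\phi(\bar d)[e]\le-2\kappa<0\ \text{ for some unit vector } e,\qquad \|D^2\phi(\bar d)\|\le\gamma .
\]
\begin{itemize}
\item[(a)] If {\upshape(C)} holds, then $\delta>0$.
\item[(b)] If {\upshape(C$_q$)} holds, then $\delta\ge c_0\,\kappa\,(\kappa/\gamma)^{q-2}$.
\end{itemize}
\end{prop}

\begin{proof}
Note that $\gamma\ge4\kappa$. Take $S,T$ as in \eqref{sums} with $\nu=\kappa/\gamma^2$, and set $X=S^h$, $Y=T^h$. By the continuity of $F$ we have $F(X)\ge0$ and $F(Y)\le\delta$. Add the right-hand inequalities of \eqref{sums} for $(\xi,\zeta)$ and $(i\xi,i\zeta)$, with $\xi=\zeta+te$. Since $\|(2\nu A^2)^h\|\le\kappa$, we obtain \eqref{XY}. Then (a) follows from Lemma \ref{alg}.

Taking $\xi=0$ or $\zeta=0$ in \eqref{sums} gives $\|S\|,\|T\|\le\gamma^2/\kappa+2\gamma\le2\gamma^2/\kappa$. Hence $\|X\|,\|Y\|\le\Lambda:=\gamma^2/\kappa$. Let $W,b$ be given by Lemma \ref{alg}, and apply (C$_q$) to $W/\Lambda$ and $b/\sqrt\Lambda$. We get
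\[
\delta\ge\max\{-F(X),F(Y)\}\ge\max\{-F(W-bb^*),F(W+bb^*)\}\ge c_0\Lambda(\kappa/\Lambda)^{q/2}=c_0\,\kappa\,(\kappa/\gamma)^{q-2}.\qedhere
\]
\end{proof}

\subsection{Uniformly continuous solutions}

\begin{thm}\label{main1}
Assume {\upshape(C)} and let $u$ be a uniformly continuous solution of \eqref{eq}. Then the function $\omega$ in \eqref{omega} is continuous and plurisubharmonic in $\C^n$. If $u$ is bounded, or more generally if
\begin{equation}\label{omlog}
\liminf_{r\to\infty}\frac{\max_{|d|\le r}\omega(d)}{\log r}=0,
\end{equation}
then $u$ is constant.
\end{thm}

\begin{proof}
By uniform continuity $\omega$ is finite and continuous, and $\omega(0)=0$. Let $\phi\in C^2$ and let $\omega-\phi$ have a local maximum at $\bar d$. Choose $y_j$ such that $u(y_j+\bar d)-u(y_j)\to\omega(\bar d)$. A subsequence of $u(y_j+\cdot)-u(y_j)$ converges locally uniformly to a solution $\bar u$. It satisfies $\bar u(x)-\bar u(y)\le\omega(x-y)$ for all $x,y$, with equality at $(\bar d,0)$. So $\bar u(x)-\bar u(y)-\phi(x-y)$ has a local maximum at $(\bar d,0)$, and Proposition \ref{twopoint}(a) shows that $\DC\phi(\bar d)\ge0$.

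Thus, after any complex linear change of coordinates, $\omega$ is subharmonic in the viscosity sense, hence in the classical sense \cite[Section 3.2]{Hor}. This means that $\omega$ is plurisubharmonic.

For the last statement take $0<\rho<|d|<r$. The maximum principle on an annulus of the complex line $\C d$ gives
\[
\omega(d)\le\max_{|d'|\le\rho}\omega(d')+\frac{\log(|d|/\rho)}{\log(r/\rho)}\max_{|d'|\le r}\omega(d').
\]
Let $r\to\infty$ along a sequence given by \eqref{omlog}, and then let $\rho\to0$. We get $\omega\le0$, so $u$ is constant.
\end{proof}

\subsection{A three spheres inequality and its consequences}

Under (C$_q$) we can localize the argument and dispense with limits of translates. Set
\[
\psi(\tau):=\tfrac12(3\tau-\tau^2),\qquad c_1:=\tfrac18\,20^{2-q}c_0 .
\]
On $[0,1]$ the function $\psi$ increases from $0$ to $1$, and
\begin{equation}\label{psi}
\psi(\tau)\le\tfrac32\tau,\qquad 1-\psi(\tau)\ge\tfrac12(1-\tau).
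\end{equation}

\begin{thm}\label{three}
Assume {\upshape(C$_q$)}. Let $0<\rho<r<R$ satisfy
\begin{equation}\label{radii}
L:=\log(r/\rho)\ge1,\qquad r^2L^q\le c_1R^2 .
\end{equation}
Let $u$ be continuous in $\overline B=\overline B(y_0,2R)$ and solve $F(\DC u)=0$ in its interior. Let $0\le\eta<M$ be such that $\osc_{\overline B}u\le M$ and $|u(x)-u(y)|\le\eta$ for $x,y\in\overline B$ with $|x-y|\le\rho$. Then
\[
u(x)-u(y_0)\le\eta+(M-\eta)\,\psi\Big(\frac{\log(|x-y_0|/\rho)}{L}\Big)\quad\text{ for }\rho\le|x-y_0|\le r .
\]
\end{thm}

\begin{proof}
We may assume $y_0=0$. Set $K=M-\eta$ and
\[
\phi(d):=\eta+K\psi\big(L^{-1}\log(|d|/\rho)\big),\qquad v(y):=u(y)+K|y|^2/R^2 .
\]
By \eqref{norm}, $F(\DC v)\le K/R^2$ in the viscosity sense. It suffices to prove that $u(x)-v(y)-\phi(x-y)\le0$ on the compact set $\{|y|\le R,\ \rho\le|x-y|\le r\}$.

The inequality holds on the boundary of this set. Indeed $\phi=\eta$ if $|x-y|=\rho$, $\phi=M$ if $|x-y|=r$, and $\phi+K|y|^2/R^2\ge M$ if $|y|=R$. Suppose that the maximum is attained at an interior point $(\bar x,\bar y)$, and set $\bar r=|\bar x-\bar y|<r$. Since $\psi''=-1$, $|\psi'|\le3/2$ and $L\ge1$, formula \eqref{radial} shows that Proposition \ref{twopoint}(b) applies with
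\[
\kappa=\frac{K}{8L^2\bar r^2},\qquad\gamma=\frac{5K}{2L\bar r^2},\qquad\delta=\frac K{R^2}.
\]
Here $\kappa/\gamma=1/(20L)$, so we obtain $R^{-2}\ge c_1L^{-q}\bar r^{-2}$. This contradicts \eqref{radii}.
\end{proof}

In the next statement $B_R$ is the closed ball of radius $R$ centered at the origin.

\begin{thm}\label{main2}
Assume {\upshape(C$_q$)} and let $u\in C(\C^n)$ solve \eqref{eq}. Then $u$ is constant in each of the following cases.
\begin{itemize}
\item[(A)] $u$ is uniformly continuous and $\liminf_{R\to\infty}(\osc_{B_R}u)/\log R=0$.
\item[(B)] $u$ is bounded, and for every $\eta>0$ there is a nondecreasing $h:[1,\infty)\to[1,\infty)$ such that
\begin{equation}\label{dini}
\int_1^\infty\frac{dR}{R\,h(R)}=\infty,\qquad |u(x)-u(y)|\le\eta\ \text{ for } x,y\in B_R,\ |x-y|\le e^{-h(R)} .
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
If $u$ has a H\"older or Lipschitz seminorm on $B_R$ that grows at most like a power of $R$, then \eqref{dini} holds with $h(R)=C(1+\log R)$. Growth like $R^{\log\log R}$ is also allowed. In particular both cases in \eqref{cases} are covered.
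\end{rem}

\begin{proof}
(A) Fix $\eta>0$ and choose $\rho$ such that $|u(x)-u(y)|\le\eta$ for $|x-y|\le\rho$. Let $|x-y_0|>\rho$. For large $R$ the radius $r=\sqrt R$ satisfies \eqref{radii}, and $\overline B(y_0,2R)\subset B_{3R}$. Theorem \ref{three} with $M=2\eta+\osc_{B_{3R}}u$ and \eqref{psi} give
\[
u(x)-u(y_0)\le\eta+\frac32\,\big(\eta+\osc_{B_{3R}}u\big)\,\frac{\log(|x-y_0|/\rho)}{\log(\sqrt R/\rho)} .
\]
The last term tends to zero along a sequence $R\to\infty$. So $\osc_{\C^n}u\le\eta$ for every $\eta>0$.

(B) Suppose that $\osc_{\C^n}u=2\eta>0$ and take the corresponding $h$. Set
\[
R_k=\exp(4^k),\qquad M_k=\osc_{B_{R_k}}u,\qquad h_k=h(R_k),\qquad L_k=h_k+\tfrac124^k .
\]
Let $k$ be large, so that $M_k-\eta\ge\eta/2$, and assume first that $h_k\le8^k$. For $y_0\in B_{R_{k-1}}$ we apply Theorem \ref{three} with
\[
R=R_k/3,\qquad r=\sqrt{R_k},\qquad\rho=e^{-h_k},\qquad M=M_k .
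\]
Here $L=L_k\le2\cdot8^k$, so \eqref{radii} holds for large $k$, and $\overline B(y_0,2R)\subset B_{R_k}$. If $x\in B_{R_{k-1}}$, then $\log(r/|x-y_0|)\ge4^{k-1}-\log2\ge4^k/8$. By \eqref{psi} we get
\[
u(x)-u(y_0)\le M_k-(M_k-\eta)\frac{4^k}{16L_k}
\]
when $|x-y_0|\ge\rho$. The same holds when $|x-y_0|<\rho$, since the right-hand side is at least $\eta$. Therefore
\[
M_k-M_{k-1}\ge\frac{\eta}{32}\,\frac{4^k}{L_k}.
\]
If instead $h_k>8^k$, then $4^k/L_k\le2^{-k}$. The sequence $M_k$ is nondecreasing and bounded, so the two cases together give $\sum4^k/L_k<\infty$. In particular $4^k/L_k\to0$, hence $L_k\le2h_k$ for large $k$ and $\sum4^k/h_k<\infty$. But
\[
\int_{R_k}^{R_{k+1}}\frac{dR}{R\,h(R)}\le\frac{3\cdot4^k}{h_k},
\]
which contradicts \eqref{dini}.
\end{proof}

\section{Hessian, Isaacs and Levi equations}\label{appl}

We need one fact about eigenvalues. Let $|e|=1$, $We=0$ and $\mu=|b^*e|$. Denote by $w_1\le\dots\le w_n$ the eigenvalues of $W$ and by $x_1\le\dots\le x_n$ those of $X=W-bb^*$. If $W$ has exactly $l$ negative eigenvalues, then $w_{l+1}=0$ and
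\begin{equation}\label{fan}
x_j\le w_j\ \text{ for all } j,\qquad x_1\le-\mu^2,\qquad\sum_{j\le l+1}(w_j-x_j)\ge\mu^2 .
\end{equation}
The first two inequalities follow from $X\le W$ and $X[e]=-\mu^2$. For the third, recall Ky Fan's principle: $x_1+\dots+x_{l+1}$ is the minimum of the traces of $X$ on subspaces of dimension $l+1$. It suffices to consider the span of $e$ and of the eigenvectors of $W$ with negative eigenvalue.

\subsection{Convex invariant cones}

\begin{prop}\label{convex}
If $\Gamma=\{F\ge0\}$ is convex and unitarily invariant, then {\upshape(C$_q$)} holds with $q=4$ and $c_0=1/(3n^2)$.
\end{prop}

\begin{proof}
On diagonal matrices $F$ is a concave, symmetric, positively homogeneous function. So $F(X)=\min_{a\in\mathcal A}\sum a_j\lambda_j(X)$ for a compact set $\mathcal A\subset\R^n$ invariant under permutations. By \eqref{norm}, every $a\in\mathcal A$ satisfies $a_j\ge0$ and $\sum a_j=1$.

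Let $W,b,e$ be as in (C$_q$) and let $\eps$ be the maximum on its left-hand side. Then $\eps\ge0$, $F(W)\le\eps$ and $F(W-bb^*)\ge-\eps$. Choose $a\in\mathcal A$ with $F(W)=\sum a_jw_j$. By rearrangement we may assume $a_1\ge\dots\ge a_n$, so $a_1\ge1/n$. We have $\sum a_jx_j\ge-\eps$. By \eqref{fan} and $w_j\le1$,
\[
2\eps\ge\sum_j a_j(w_j-x_j)\ge a_{l+1}\mu^2,\qquad -\eps\le a_1x_1+\sum_{j>l+1}a_j\le-\frac{\mu^2}n+na_{l+1}.
\]
Multiplying the second inequality by $\mu^2\le1$ and using the first, we get $\mu^4/n\le(2n+1)\eps$.
\end{proof}

\begin{cor}
For every convex unitarily invariant cone, a continuous solution of \eqref{eq} that satisfies {\upshape(A)} or {\upshape(B)} of Theorem \ref{main2} is constant.
\end{cor}

For bounded and globally Lipschitz solutions this is the Liouville theorem of \cite{DK,TW,Sz}.

\subsection{Nonconvex equations}

The operators satisfying our assumptions, unlike the concave ones, form a lattice.

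\begin{prop}\label{lattice}
\begin{itemize}
\item[(a)] Condition {\upshape(C)} is preserved by finite unions and intersections of cones, and by passing from $\Gamma$ to $\{X:P^*XP\in\Gamma\}$ with $P$ invertible.
\item[(b)] Condition {\upshape(C$_q$)} with fixed $c_0$ and $q$ is preserved by arbitrary suprema and infima of operators, and by passing from $F(X)$ to $-F(-X)$.
\item[(c)] If $\Gamma$ is semialgebraic, then {\upshape(C)} implies {\upshape(C$_q$)} for some $c_0$ and $q$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Condition (C) says that $W-bb^*\in\Gamma$ implies $W+bb^*\in\operatorname{int}\Gamma$ whenever $b\notin\ran W$. This implication passes to finite unions and intersections. It also passes to the transformed cone, because $P^*b\notin\ran(P^*WP)$.

(b) With $\theta=c_0|b^*e|^q$, condition (C$_q$) says that $F(W-bb^*)>-\theta$ implies $F(W+bb^*)\ge\theta$. This passes to suprema and infima, which are finite because $\lambda_1\le F\le\lambda_n$. For $-F(-X)$ replace $W$ by $-W$.

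(c) The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that, if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^q\le C|f|$ for some $q$ and $C$. We apply it on the set of triples $(W,b,e)$ in (C$_q$), with $f$ the left-hand side of (C$_q$) and $g=|b^*e|$. By monotonicity $f\ge0$, and $f=0$ only if $F(W\pm bb^*)=0$. In that case $g=0$ by (C).
\end{proof}

\begin{ex}[Isaacs equations]
Theorems \ref{main1}, \ref{three} and \ref{main2} apply to $\sup_\alpha\inf_\beta F_{\alpha\beta}(\DC u)=0$, where each $F_{\alpha\beta}$ is unitarily invariant, satisfies \eqref{norm}, and is either concave or convex. They also apply to every cone obtained by finitely many unions and intersections from G\aa rding cones $\Gamma_k$ taken with respect to different constant Hermitian metrics. Such a cone is in general neither convex nor unitarily invariant.
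\end{ex}

\begin{ex}[Weighted partial traces]
Let $F=a_1\lambda_1+\dots+a_k\lambda_k$ with $k\le n$, $a_j>0$ and $\sum a_j=1$. Real operators of this type are studied in \cite{FV}. We use \eqref{fan}. If $l<k$, then $F(W)-F(W-bb^*)\ge\mu^2\min_j a_j$. If $l\ge k$, then $F(W-bb^*)\le-a_1\mu^2$. So (C$_q$) holds with $q=2$ and $c_0=\frac12\min_j a_j$.

Take $n\ge3$, $k=2$ and $a_2>(n-1)a_1$. Then $F$ vanishes at $\diag(0,\dots,0,1)$ and also at $\diag(-a_2,a_1,\dots,a_1)$, which has negative trace. Averaging the unitary conjugates of the latter matrix, we see that $\Gamma$ lies in no half-space $\{\Tr_gX\ge0\}$. Hence this equation is outside the settings of \cite{DK,TW,Sz,FMW}.
\end{ex}

We call a matrix indefinite if it has eigenvalues of both signs. If $F$ degenerates only at semidefinite zeros, we can characterize the Liouville property.

\begin{cor}\label{iff}
Assume that $F(X+bb^*)>0$ whenever $X$ is indefinite, $F(X)=0$ and $b\ne0$. Then all bounded uniformly continuous solutions of \eqref{eq} are constant if and only if there is no $b\ne0$ with $F(bb^*)=F(-bb^*)=0$.
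\end{cor}

\begin{proof}
If such a $b$ exists, then $\cos(\re b^*z)$ is a solution. Otherwise we claim that (C) holds, so that Theorem \ref{main1} applies. If (C) fails for $W$ and $b$, then $W\ne0$ and $F(W+tbb^*)=0$ for $|t|\le1$. Choose $e\in\ker W$ with $b^*e\ne0$, a nonzero eigenvalue $w$ of $W$, and a small $t$ with $tw<0$. Then $X=W+tbb^*$ has an eigenvalue with the sign of $w$, while $X[e]$ has the opposite sign. So $X$ is indefinite and $F(X)=F(X+\frac12bb^*)=0$, against the assumption.
\end{proof}

\subsection{Optimality of the assumptions}

For unitarily invariant operators, the part of (C) concerning semidefinite $W$ is necessary.

\begin{prop}\label{nec}
Let $F$ be unitarily invariant and suppose that {\upshape(C)} fails for a semidefinite $W$. Then \eqref{eq} has a bounded, smooth, Lipschitz, nonconstant solution.
\end{prop}

\begin{proof}
Replacing $F(X)$ by $-F(-X)$ and $u$ by $-u$ if necessary, we may assume $W\ge0$. Let $k-1$ be its rank. Then $W+bb^*\ge0$ has rank $k$. By \eqref{fan}, $W-bb^*$ has a negative eigenvalue and at most $k-1$ positive ones. Invariance and \eqref{norm} then give $\alpha>0$ such that
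\[
F\big(\diag(t,\underbrace{1,\dots,1}_{k-1},0,\dots,0)\big)=0\quad\text{ for }-\alpha\le t\le1 .
\]
Let $s=|z_1|^2+\dots+|z_k|^2$ and $u=-(1+s)^{-\alpha}$. Up to the factor $\alpha(1+s)^{-\alpha-1}$, the eigenvalues of $\DC u$ are those displayed, with $t=(1-\alpha s)/(1+s)\in(-\alpha,1]$.
\end{proof}

\begin{cex}\label{cex1}
In $\C^4$ let $F=\min\{\frac14\Tr,\lambda_2\}$. Its cone is unitarily invariant and lies between $\Gamma_4$ and $\Gamma_1$. The function $-(1+|z_1|^2+|z_2|^2)^{-1}$ is subharmonic and has $\lambda_2=0$, so it is a solution. Thus the theorem of \cite{Sz} is false without convexity, even if all solutions are subharmonic.
\end{cex}

\begin{cex}
Suppose that $F(bb^*)=0$ for some $b\ne0$, as happens for $\Gamma_k$ with $k\ge2$ and for the weighted partial traces with $k<n$. Then $\log(1+|b^*z|^2)$ is a smooth, nonnegative, Lipschitz solution. Hence the growth conditions in \eqref{omlog} and in Theorem \ref{main2}(A) cannot be weakened to $O(\log R)$.
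\end{cex}

\begin{rem}\label{notnec}
The part of (C) concerning indefinite $W$ is not always necessary. It fails for $F=\frac12(\lambda_1+\lambda_n)$ with $n\ge3$. The solutions of this equation satisfy Pucci's extremal inequalities, so the bounded ones are constant by the Harnack inequality \cite{CC}.
\end{rem}

\subsection{Graphs with a vanishing Levi curvature}

The method also applies to some equations depending on the gradient. Consider the graph $\{\im w=u(z,\re w)\}\subset\C^n\times\C$ of a function $u=u(z,t)$ on $\C^n\times\R$, and set $\pi(z,w)=(z,\re w)$. For a real linear form $p$ on $\C^n\times\R$, let $H_p$ be the largest complex subspace of the real hyperplane $\{\im w=p(\pi(z,w))\}$. It has dimension $n$ and does not contain $(0,i)$, so it projects isomorphically onto $\C^n$. For a real quadratic form $S$ on $\C^n\times\R$ put
\[
\mathcal L(p,S):=(S\circ\pi)^h\big|_{H_p}.
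\]
Then $\mathcal L(Du,D^2u)$ is the Levi form of the defining function $u(z,\re w)-\im w$. Let $F$ be unitarily invariant, and identify $H_p$ with $\C^n$ by any unitary map. The equation
\begin{equation}\label{leq}
F\big(\mathcal L(Du,D^2u)\big)=0\quad\text{ in }\C^n\times\R
\end{equation}
is continuous and degenerate elliptic. For $F=\frac1n\Tr$ it says that the mean Levi curvature vanishes, and $\Gamma_k$ corresponds to the $k$-th Levi curvature; see \cite{ST,ML} for these operators. Every continuous function of $t$ alone is a solution. For $n=1$ the graphs are Levi flat and can be studied through their foliation by holomorphic curves \cite{Sh}. For $n\ge2$ no such foliation is available in general.

\begin{thm}\label{levi}
Let $F$ be unitarily invariant and satisfy {\upshape(C)}. Then every bounded uniformly continuous viscosity solution of \eqref{leq} is independent of $z$.
\end{thm}

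\begin{proof}
For $x=(z,t)$ and $y=(z',t')$ set
\[
\delta_u(x,y):=t-t'+i\big(u(x)-u(y)\big).
\]
Let $\Sigma$ be the closure of the range of $\delta_u$. It lies in the strip $\{|\im\delta|\le M\}$, where $M=\osc u$. Suppose that $u$ depends on $z$. Then $s_*:=\max\{s\in\R:is\in\Sigma\}$ is positive.

We first choose a barrier. For $s\ge s_*$ let $h_s(\delta):=\re\sqrt{s+i\delta}\ge0$. This function is continuous in $(s,\delta)$ and vanishes exactly on the ray $\{i\sigma:\sigma\ge s\}$. Off the ray it is harmonic with nonzero gradient. It tends to $+\infty$ as $\delta\to\infty$ in the strip, locally uniformly in $s$. Squaring $\sqrt{s+i\delta}$, one checks that for $\alpha>0$
\begin{equation}\label{parab}
h_s(\delta)\ge\alpha\iff\im\delta\le s-\alpha^2+\frac{(\re\delta)^2}{4\alpha^2},
\end{equation}
and that the cases of equality correspond.

By uniform continuity there is $\rho>0$ such that, for $|z-z'|\le\rho$, the number $\delta_u(x,y)$ belongs to the closed set
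\[
E:=\{|\im\delta|\le M\}\cap\big(\{|\re\delta|\ge\rho\}\cup\{\im\delta\le s_*/2\}\big).
\]
There is $\beta>0$ such that $h_s\ge\beta$ on $E$ for all $s\in[s_*,s_*+1]$. Fix $s\in(s_*,s_*+1]$ with $\sqrt{s-s_*}<\beta$ and write $h=h_s$. The set $\Sigma$ misses the ray and contains $is_*$, so
\[
0<\inf_\Sigma h\le\sqrt{s-s_*}<\beta .
\]

Next we find a touching point. With $\chi$ as in \eqref{chi} and $\eps>0$ small,
\[
\alpha_1:=\inf_{|z-z'|\ge\rho}\big\{h(\delta_u(x,y))+\eps\chi(z-z')\big\}<\beta .
\]
Along a minimizing sequence $x_j-y_j$ is bounded. Passing to a subsequence, $x_j-y_j\to\bar x=(\bar z,\bar t)$ and $u(y_j+\cdot)$ converges locally uniformly to a solution $\bar u$. We have
\[
h(\delta_{\bar u}(x,y))\ge\alpha(z-z')\quad\text{ for }|z-z'|\ge\rho,\qquad\text{ where }\alpha(d):=\alpha_1-\eps\chi(d),
\]
with equality at $(\bar x,0)$. The function $\delta_{\bar u}$ takes values in $\Sigma$, and in $E$ when $|z-z'|\le\rho$. Hence $\alpha(\bar z)>0$ and $|\bar z|>\rho$. By \eqref{parab}, $\bar u(x)-\bar u(y)-\Phi(x-y)$ has a local maximum at $(\bar x,0)$, where
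\[
\Phi(d,\tau):=s-\alpha(d)^2+\frac{\tau^2}{4\alpha(d)^2}.
\]

Let $p=D\Phi(\bar x)$ and $A=D^2\Phi(\bar x)$. Near the point of the graph of $\Phi$ above $\bar x$, the functions $\Phi(d,\re\delta)-\im\delta$ and $h(\delta)+\eps\chi(d)-\alpha_1$ define the same hypersurface and have the same sign. Their Levi forms on $H_p$ therefore differ by a positive factor. Let $e\in H_p$ be a unit vector whose projection on $\C^n$ is a nonzero multiple of $\bar z$. Since $h$ is harmonic and $\DC\chi(\bar z)[\bar z]<0$, we get $\mathcal L(p,A)[e]<0$.

Finally take $S,T$ as in \eqref{sums}, with $\nu$ so small that $\kappa:=-\mathcal L(p,A+2\nu A^2)[e]>0$. Compose the right-hand inequality of \eqref{sums} with $\pi$, take Hermitian parts, and restrict to $H_p$. It follows that $X=\mathcal L(p,S)$ and $Y=\mathcal L(p,T)$ satisfy \eqref{XY} on $H_p$. As $F(X)\ge0\ge F(Y)$, this contradicts Lemma \ref{alg}.
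\end{proof}

\end{document}
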